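\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fib}{\mathcal F}
\newcommand{\Yc}{\overline Y}

\title{Sets of slack one and White's quadratic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White's quadratic conjecture asserts that two multisets of $k$ bases of a matroid with the same union are joined by moves which change two bases at a time. The union is a lattice point $x$ in the $k$-th dilate of the base polytope. When $x$ lies on a facet, the problem is known to split between a restriction and a contraction.

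We prove that for $k\geq 3$ the problem also splits when $x$ is at lattice distance one from a facet. No assumption is made on representability or on the connectivity between the two sides. It follows that in a minor-minimal counterexample every non-trivial rank inequality has slack at least two. It also follows that the conjecture holds, in arbitrary rank, at every point which admits a sufficiently fine chain of sets of slack at most one. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ on a finite set $E$. The toric ideal of $M$ is the kernel of the ring map which sends a variable $y_B$, one for each basis $B$, to the monomial $\prod_{e\in B}t_e$. White~\cite{White} conjectured in 1980 that this ideal is generated by quadrics, and more precisely by the quadrics which come from symmetric exchanges. The stronger form was recently disproved by Larson~\cite{Larson}. Generation by quadrics remains open. The aim of this paper is to prove a decomposition theorem for this problem which is valid for all matroids.

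\subsection{Fibres and slack}
Let $k\geq 1$ and $x\in\Z_{\geq0}^E$. The \emph{fibre} $\fib_k(M,x)$ is the set of multisets $\{B_1,\dots,B_k\}$ of bases of $M$ such that
\[\one_{B_1}+\dots+\one_{B_k}=x.\]
A \emph{quadratic move} replaces two of the bases by two bases with the same multiset union. These moves turn the fibre into a graph. We say that $M$ has \emph{property $Q_k$} if all the non-empty fibres $\fib_k(M,x)$ are connected. The toric ideal of $M$ is generated by quadrics if and only if $M$ has $Q_k$ for every $k$, see for example~\cite{Lason}. The cases $k\leq2$ are trivial.

Write $x(X)=\sum_{e\in X}x_e$. The \emph{slack} of a subset $X\subseteq E$ is
\[s(X):=k\,r_M(X)-x(X).\]
This is a submodular function. By Edmonds' matroid partition theorem~\cite{Edmonds}, the fibre is non-empty if and only if $s\geq 0$ and $s(E)=0$. We call $x$ \emph{irreducible} if the fibre is non-empty, all the coordinates of $x$ are positive, and $s(X)\geq1$ whenever $\emptyset\neq X\neq E$.

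If $s(X)=0$, every basis which occurs in the fibre spans $X$, and the problem splits between $M|X$ and $M/X$ (Lemma~\ref{lem:tight}). If $s(X)=1$, one of the $k$ bases fails to span $X$. Its parts inside and outside $X$ can then no longer be chosen independently, and the condition which links them may involve the whole of $X$.

\subsection{Statement of the main theorem}
Suppose that $s(Y)=1$, and put $\Yc=E\setminus Y$. We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$.

\begin{defn}\label{def:red}
An \emph{inner reduction} of $(M,x)$ along $Y$ is a minor
\[(M/I)\,|\,(Y+y),\]
where $I$ is a basis of $M/Y$, $y\in\Yc\setminus I$, and $I+y$ is independent in $M$. It is given the multiplicities $x$ on $Y$ and $1$ on $y$.

An \emph{outer reduction} of $(M,x)$ along $Y$ is a minor
\[(M/F)\,|\,(\Yc+z),\]
where $z\in Y\setminus F$, $F+z$ is a basis of $M|Y$, and $F\cup\Yc$ spans $M$. It is given the multiplicities $x$ on $\Yc$ and $k-1$ on $z$.
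\end{defn}

\begin{thm}\label{thm:main}
Let $k\geq3$, let $x$ be irreducible, and let $Y\subseteq E$ have slack one. If the fibres of all the inner and outer reductions of $(M,x)$ along $Y$ are connected, then $\fib_k(M,x)$ is connected.
\end{thm}

The proof rests on a study of decompositions into $k-1$ bases and one independent set of corank one. We show in Proposition~\ref{prop:two} that $k-2$ of the bases can be fixed in such a way that the remaining elements can be completed to two bases by either one of two prescribed points. Applying this on $Y$, and dually on $\Yc$, produces a quadratic move which acts on both sides at once.

\medskip

The closest earlier result is Shibata's theorem that quadratic generation is preserved by $2$-sums~\cite{Shibata}, see also~\cite[Lemma 2.3]{Ercan}. There the two sides communicate through a single point. In Theorem~\ref{thm:main} the connectivity $r_M(Y)+r_M(\Yc)-r$ is arbitrary, and the hypothesis bears on $x$ instead. Reductions at a small cocircuit are central to Blasiak's proof for graphic matroids~\cite{Blasiak}, where they use the structure of the graph. Laso\'n and Micha\l ek~\cite{LM} proved White's conjecture up to saturation, and Laso\'n~\cite{Lason} proved it in degrees which are large with respect to the rank. Ercan~\cite{Ercan} recently obtained it for regular matroids, split matroids, and matroids of rank or corank at most five.

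\subsection{Applications}
The first application restricts the shape of a smallest counterexample.

\begin{thm}\label{thm:min}
Suppose that $\fib_k(M,x)$ is disconnected and that every proper minor of $M$ has $Q_k$. Then $x$ is irreducible, and
\[x(Y)\leq k\,r_M(Y)-2\qquad\text{whenever } 2\leq |Y|\leq |E|-2.\]
\end{thm}

The second one carries results on matroids of small rank over to arbitrary rank.

\begin{thm}\label{thm:chain}
Let $k\geq3$ and $g\geq1$, and suppose that all matroids of rank at most $g+1$ have $Q_k$. Let $\fib_k(M,x)$ be non-empty. If there is a chain
\[\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_m=E\]
with $s(Y_i)\leq1$ and $r_M(Y_i)-r_M(Y_{i-1})\leq g$ for $1\leq i\leq m$, then $\fib_k(M,x)$ is connected.
\end{thm}

For every $k$, the hypothesis on small matroids holds with $g=2$ by Kashiwabara~\cite{Kashiwabara}, and with $g=4$ by~\cite[Theorem A]{Ercan}.

These results fall short of a proof of the quadratic conjecture. They leave open the fibres described in Theorem~\ref{thm:min}. If $Y$ or $\Yc$ is a single element, one of the two reductions is $M$ itself, and our argument does not apply to sets of slack two or more.

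\section{Decompositions with one missing element}\label{sec:near}

Throughout this section $k\geq3$. Our aim is the following statement.

\begin{prop}\label{prop:two}
Let $N$ be a matroid of rank $\rho$ on a set $Y$, and let $u\in\Z_{>0}^Y$ satisfy
\begin{equation}\label{eq:sparse}
u(Y)=k\rho-1,\qquad u(X)\leq k\,r_N(X)-1\quad\text{for all }\emptyset\neq X\subseteq Y.
\end{equation}
For $i=1,2$, let $N_i$ be a matroid of rank $\rho$ on $Y+y_i$ such that $N_i|Y=N$ and $y_i$ is not a loop. Then there exist bases $S_1,S_2,T_3,\dots,T_k$ of $N$ and subsets $F_1,F_2$ of $Y$ such that, for $i=1,2$, the set $F_i+y_i$ is a basis of $N_i$ and
\[\one_{F_i}+\one_{S_i}+\one_{T_3}+\dots+\one_{T_k}=u.\]
\end{prop}

\begin{remark}
This is a variant of the common basis problem posed by Laso\'n~\cite[Section 2]{Lason}. It matters for us that $N_1$ and $N_2$ are not required to have a common extension. The common basis problem has a negative answer for $k=2$~\cite[Theorem 14.1]{Ercan}. Note that the proposition allows \emph{two} members of the decomposition to depend on $i$.
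\end{remark}

We will use the multiple exchange theorem of Greene, Brylawski and Woodall~\cite{Greene}: if $B$ and $B'$ are bases and $X\subseteq B\setminus B'$, there is $X'\subseteq B'\setminus B$ such that $(B\setminus X)\cup X'$ and $(B'\setminus X')\cup X$ are both bases. We need it in the following form.

\begin{lem}\label{lem:greene}
Let $I$ and $J$ be disjoint independent sets, and let $X\subseteq I\cap\cl(J)$. There is $X'\subseteq J$ with $|X'|=|X|$ such that $(I\setminus X)\cup X'$ is independent and $(J\setminus X')\cup X$ is a basis of $\cl(J)$.
\end{lem}

\begin{proof}
Extend $I$ and $J$ to bases $B$ and $B'$. The set $B'\setminus J$ avoids $\cl(J)$, so $X\subseteq B\setminus B'$. Let $X'$ be given by the multiple exchange theorem, so that $|X'|=|X|$. The set $(J\setminus X')\cup X$ is independent and lies in $\cl(J)$. Hence $|J\cap X'|\geq|X|$, which gives $X'\subseteq J$. Both assertions follow.
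\end{proof}

\begin{defn}
Let $A$ and $A'$ be disjoint independent sets. An element $e$ \emph{reaches} an element $f$ \emph{through} $A$ and $A'$ if there is a sequence $e=e_0,e_1,\dots,e_n=f$, with $n\geq0$, in which each $e_{j+1}$ lies on a circuit contained in $A+e_j$ or in $A'+e_j$.
\end{defn}

This property persists when $A$ and $A'$ are enlarged to disjoint independent sets.

\begin{lem}\label{lem:reach}
Suppose that $e$ reaches $f$ through $A$ and $A'$. Let $X\subseteq A\cup A'$ satisfy $|X|=2r(X)$. If $e\in\cl(X)$, then $f\in\cl(X)$. Moreover, $\cl(X)\subseteq\cl(A)$.
\end{lem}

\begin{proof}
The independent sets $X\cap A$ and $X\cap A'$ both have $r(X)$ elements, so both span $\cl(X)$. This gives the last assertion. If $e_j\in\cl(X)$, any circuit contained in $A+e_j$ is the unique one, and so lies in $(X\cap A)+e_j$. The same holds for $A'$. Thus $e_{j+1}\in\cl(X)$, and we conclude by induction on $j$.
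\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Replacing each $e\in Y$ by $u_e$ parallel copies, we may assume that $u=\one_Y$. By~\eqref{eq:sparse}, and since $y_2$ is not a loop, every $X\subseteq Y+y_2$ satisfies $|X|\leq k\,r_{N_2}(X)$. By Edmonds' theorem, $Y+y_2$ can be partitioned into $k$ bases of $N_2$. Removing $y_2$, we obtain a partition
\[Y=B_1\sqcup B_2\sqcup\dots\sqcup B_k\]
in which $B_2,\dots,B_k$ are bases of $N$ and $B_1+y_2$ is a basis of $N_2$.

From now on, closures are taken in $N_1$. Define flats $W_\ell$ and $L_{i,\ell}$, for $\ell\geq 0$ and $1\leq i\leq k$, by
\[W_0=Y+y_1,\qquad L_{i,\ell}=\cl(B_i\cap W_\ell),\qquad W_{\ell+1}=\bigcap_{i=1}^kL_{i,\ell}.\]
They are computed from the initial partition and stay fixed. Put $H=\cl(B_1)$, so that $H=L_{1,0}=W_1$.

The flats $W_\ell$ decrease to a flat $W$ which is spanned by each of the sets $B_i\cap W$. Thus $|W\cap Y|=k\,r_N(W\cap Y)$, and~\eqref{eq:sparse} forces $W\cap Y=\emptyset$. So $W=\cl(\emptyset)$, which does not contain $y_1$. Consequently, there is $d\geq0$ with $y_1\in W_d\setminus W_{d+1}$.

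\begin{claim}\label{claim:layers}
For every $m$ with $0\leq m\leq d$, there exist a partition $Y=A_1\sqcup\dots\sqcup A_k$ into independent sets with $|A_i|=|B_i|$, two distinct indices $a$ and $b$, and an element $f\in W_m$, such that
\begin{itemize}
\item[(i)] $\cl(A_1)=H$, and $\cl(A_i\cap W_\ell)=L_{i,\ell}$ for all $i$ and all $\ell<m$;
\item[(ii)] $y_1$ reaches $f$ through $A_a\cap W_m$ and $A_b\cap W_m$;
\item[(iii)] $f\notin\cl(A_a\cap W_m)$.
\end{itemize}
\end{claim}

We prove the claim by descending induction on $m$. For $m=d$, take $A_i=B_i$ and $f=y_1$, choose $a$ with $y_1\notin L_{a,d}$, and choose any $b\neq a$.

Suppose that the claim holds for some $m\geq1$. By (i), we have $f\in W_m\subseteq\cl(A_a\cap W_{m-1})$. By (iii), $f\notin A_a$, and the circuit contained in $(A_a\cap W_{m-1})+f$ has an element
\[f'\in A_a\cap(W_{m-1}\setminus W_m).\]
Put $X=A_b\cap W_m$. Then
\begin{equation}\label{eq:reach}
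y_1\text{ reaches }f'\text{ through }A_a\cap W_{m-1}\text{ and }X.
\end{equation}
Since $f'\notin W_m$, there is an index $c$ with $f'\notin L_{c,m-1}$. We have $c\neq a$, because $f'\in A_a\cap W_{m-1}$.

If $c=b$, the claim holds for $m-1$ with the same partition, and with $(c,a,f')$ in place of $(a,b,f)$.

Assume that $c\neq b$. We have $X\subseteq W_m\subseteq L_{c,m-1}=\cl(A_c\cap W_{m-1})$. Apply Lemma~\ref{lem:greene} with $I=A_b$ and $J=A_c\cap W_{m-1}$, and let $X'\subseteq J$ be the resulting set. Put
\[A_b'=(A_b\setminus X)\cup X',\qquad A_c'=(A_c\setminus X')\cup X,\qquad A_i'=A_i\quad\text{for }i\neq b,c.\]
The set $A'_b$ is independent. The set $A'_c$ arises from $A_c$ by replacing $J$ with another basis of $L_{c,m-1}$. Hence it is independent, it has the same closure as $A_c$, and
\begin{equation}\label{eq:c}
\cl(A_c'\cap W_\ell)=L_{c,\ell}\qquad\text{for all }\ell\leq m-1.
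\end{equation}
For $\ell\leq m-2$ we have $X'\subseteq W_{m-1}\subseteq L_{b,\ell}$. So $A_b'\cap W_\ell$ is an independent subset of $L_{b,\ell}$ of the same size as $A_b\cap W_\ell$, and it spans $L_{b,\ell}$.

To get (i) for $m-1$, it remains to check that $\cl(A'_1)=H$. This is clear unless $b=1$. If $m=1$, then $f'\notin L_{c,0}$ forces $c=1$, so $b\neq1$. If $m\geq2$, it is the case $\ell=0$ of what we have just proved.

Now replace $(a,b,f)$ by $(c,a,f')$. Property (ii) follows from~\eqref{eq:reach}, since $A'_a=A_a$ and $X\subseteq A_c'\cap W_{m-1}$. Property (iii) follows from~\eqref{eq:c} and the choice of $c$. This proves the claim.

\medskip

We apply the claim with $m=0$. As $f\notin\cl(A_a)$, we must have $a=1$. Thus $y_1$ reaches an element $f\notin H$ through $A_1$ and $A_b$. Put $R=A_1\cup A_b$, and let $T_3,\dots,T_k$ be the other $k-2$ parts of the partition. They are bases of $N$.

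Since $A_1$ and $B_1$ span the same hyperplane of $N$, the set $A_1+y_2$ is a basis of $N_2$. We take $F_2=A_1$ and $S_2=A_b$.

Every $X\subseteq R$ satisfies $|X|\leq2r_N(X)$. If equality holds, then $y_1\notin\cl(X)$, since otherwise Lemma~\ref{lem:reach} would give $f\in H$. It follows that $|X|\leq 2r_{N_1}(X)$ for every $X\subseteq R+y_1$. As $|R+y_1|=2\rho$, Edmonds' theorem partitions $R+y_1$ into two bases of $N_1$. We call them $F_1+y_1$ and $S_1$. The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\rho=r_M(Y)$ and $q=r-\rho$. Then $x(Y)=k\rho-1$ and $x(\Yc)=kq+1$. In particular, both $Y$ and $\Yc$ are non-empty.

\begin{defn}
An \emph{inner state} $\alpha$ consists of an independent set $F(\alpha)\subseteq Y$ of size $\rho-1$ and a multiset of $k-1$ bases of $M|Y$, such that the $k$ indicator vectors add up to $x|_Y$.

An \emph{outer state} $\beta$ consists of a spanning set $C(\beta)$ of $M/Y$ of size $q+1$ and a multiset of $k-1$ bases of $M/Y$, such that the $k$ indicator vectors add up to $x|_{\Yc}$.

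The states $\alpha$ and $\beta$ are \emph{compatible} if $F(\alpha)\cup C(\beta)$ is a basis of $M$.
\end{defn}

The union of a basis of $M|Y$ and a basis of $M/Y$ is a basis of $M$. A compatible pair therefore gives an element of $\fib_k(M,x)$, once the $k-1$ bases in $\alpha$ are matched with those in $\beta$. Two matchings differ by a sequence of transpositions, and each transposition is a quadratic move. So the pair determines a connected component of the fibre, which we denote by $[\alpha,\beta]$.

Every component has this form. Indeed, let $\{B_1,\dots,B_k\}$ be in the fibre. The integers $|B_i\cap Y|$ are at most $\rho$ and add up to $k\rho-1$. Hence one of them is $\rho-1$ and the others are $\rho$. Intersecting the bases with $Y$ and with $\Yc$ gives a compatible pair.

\begin{claim}\label{claim:inner}
If $\alpha$ and $\alpha'$ are both compatible with $\beta$, then $[\alpha,\beta]=[\alpha',\beta]$.
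\end{claim}

\begin{proof}
The set $C(\beta)$ is independent in $M$. Write it as $I+y$, with $I$ a basis of $M/Y$, and consider the inner reduction
\[N_\beta:=(M/I)\,|\,(Y+y).\]
It has rank $\rho$, its restriction to $Y$ is $M|Y$, and $y$ is not a loop. For $F\subseteq Y$, the set $F+y$ is a basis of $N_\beta$ if and only if $F\cup C(\beta)$ is a basis of $M$. The fibre of this reduction is thus identified with the set of inner states compatible with $\beta$.

This fibre is connected by assumption. So we may suppose that $\alpha$ and $\alpha'$ differ by one quadratic move in $N_\beta$. If the move replaces $\{T,\widetilde T\}$ by $\{T',\widetilde T'\}$, none of which contains $y$, we add to them two of the bases $U$ and $\widetilde U$ of $\beta$. This gives a quadratic move from $\{T\cup U,\widetilde T\cup\widetilde U\}$ to $\{T'\cup U,\widetilde T'\cup\widetilde U\}$. Otherwise the move replaces $\{F+y,T\}$ by $\{F'+y,T'\}$, and it lifts to the quadratic move from $\{F\cup C(\beta),T\cup U\}$ to $\{F'\cup C(\beta),T'\cup U\}$.
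\end{proof}

\begin{claim}\label{claim:outer}
If $\beta$ and $\beta'$ are both compatible with $\alpha$, then $[\alpha,\beta]=[\alpha,\beta']$.
\end{claim}

\begin{proof}
Choose $z\in Y$ such that $F(\alpha)+z$ is a basis of $M|Y$, and consider the outer reduction
\[O_\alpha:=(M/F(\alpha))\,|\,(\Yc+z).\]
It has rank $q+1$, and $O_\alpha/z=M/Y$. Its bases which contain $z$ are the sets $U+z$ with $U$ a basis of $M/Y$. Its other bases are the sets $C\subseteq\Yc$ for which $F(\alpha)\cup C$ is a basis of $M$. Since $z$ has multiplicity $k-1$, the fibre of this reduction is identified with the set of outer states compatible with $\alpha$.

This fibre is connected by assumption. Each of its quadratic moves lifts to $M$ as in the previous proof: we replace the occurrences of $z$ by the $k-1$ bases of $M|Y$ in $\alpha$, and we add $F(\alpha)$ to the basis which avoids $z$.
\end{proof}

We now compare two arbitrary components $[\alpha_1,\beta_1]$ and $[\alpha_2,\beta_2]$. This is done in three steps.

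\medskip

\noindent(I) \emph{There are inner states $\alpha'_1$ and $\alpha'_2$ which have $k-2$ bases in common, with $\alpha'_i$ compatible with $\beta_i$ for $i=1,2$.}

\smallskip

Since $x$ is irreducible, the matroid $N=M|Y$ and the vector $u=x|_Y$ satisfy~\eqref{eq:sparse}. Apply Proposition~\ref{prop:two} with $N_i=N_{\beta_i}$, and let $\alpha'_i$ consist of $F_i$ and $S_i,T_3,\dots,T_k$.

\medskip

\noindent(II) \emph{There are outer states $\beta'_1$ and $\beta'_2$ which have $k-2$ bases in common, with $\beta'_i$ compatible with $\alpha'_i$ for $i=1,2$.}

\smallskip

We use duality. Let $N=(M/Y)^*$, which has rank $|\Yc|-q$, and put $u_e=k-x_e$ for $e\in\Yc$. These integers are positive because $s(\{e\})\geq1$, and we have $u(\Yc)=k(|\Yc|-q)-1$. For a non-empty $X\subseteq\Yc$ we have $r_N(X)=|X|-r+r_M(E\setminus X)$, and so
\[k\,r_N(X)-u(X)=k\,r_M(E\setminus X)-kr+x(X)=s(E\setminus X)\geq1.\]
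Thus~\eqref{eq:sparse} holds.

Let $N_i$ be the dual of $O_{\alpha'_i}$, with ground set $\Yc+z_i$. It has rank $|\Yc|-q$, and
\[N_i|\Yc=(O_{\alpha'_i}/z_i)^*=N.\]
The set $C(\beta_i)$ is a basis of $O_{\alpha'_i}$ which avoids $z_i$, so $z_i$ is not a loop of $N_i$. Proposition~\ref{prop:two} now gives bases $S^*_1,S^*_2,T^*_3,\dots,T^*_k$ of $N$ and sets $F^*_1,F^*_2$ such that $F^*_i+z_i$ is a basis of $N_i$ and
\[\one_{F_i^*}+\one_{S_i^*}+\one_{T_3^*}+\dots+\one_{T_k^*}=u.\]
Denote by $C_i$, $V_i$ and $U_j$ the complements in $\Yc$ of $F_i^*$, $S_i^*$ and $T_j^*$. Then $C_i$ is a basis of $O_{\alpha'_i}$, the sets $V_i$ and $U_j$ are bases of $M/Y$, and
\[\one_{C_i}+\one_{V_i}+\one_{U_3}+\dots+\one_{U_k}=x|_{\Yc}.\]
We let $\beta'_i$ consist of $C_i$ and $V_i,U_3,\dots,U_k$.

\medskip

\noindent(III) \emph{We have $[\alpha'_1,\beta'_1]=[\alpha'_2,\beta'_2]$.}

\smallskip

For $i=1,2$, the component $[\alpha'_i,\beta'_i]$ contains the multiset
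\[\bigl\{\,F_i\cup C_i,\ S_i\cup V_i,\ T_3\cup U_3,\ \dots,\ T_k\cup U_k\,\bigr\}.\]
These two multisets share their last $k-2$ members, so they differ by at most one quadratic move.

\medskip

Combining (I)--(III) with Claims~\ref{claim:inner} and~\ref{claim:outer}, we get
\[[\alpha_1,\beta_1]=[\alpha'_1,\beta_1]=[\alpha'_1,\beta'_1]=[\alpha'_2,\beta'_2]=[\alpha'_2,\beta_2]=[\alpha_2,\beta_2].\]
Hence the fibre has only one component. \qed

\section{Proofs of Theorems~\ref{thm:min} and~\ref{thm:chain}}\label{sec:app}

We first recall the standard reduction for sets of slack zero, see~\cite[Lemma 2.4]{Ercan}.

\begin{lem}\label{lem:tight}
Suppose that $\fib_k(M,x)$ is non-empty and that $s(X)=0$. If $\fib_k(M|X,x|_X)$ and $\fib_k(M/X,x|_{E\setminus X})$ are connected, then so is $\fib_k(M,x)$.
\end{lem}

\begin{proof}
Every basis which occurs in the fibre meets $X$ in $r_M(X)$ elements. An element of the fibre thus consists of an element of each of the two smaller fibres, together with a matching between their members. A quadratic move on either side is a quadratic move in $M$, and so is a transposition of the matching.
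\end{proof}

We also note that if the fibre is non-empty and $x_e=0$, then $e$ is not a coloop, and deleting $e$ does not change the fibre.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
A disconnected fibre has $k\geq3$. Since all the proper minors of $M$ have $Q_k$, the preceding observation and Lemma~\ref{lem:tight} show that $x$ is irreducible.

Suppose that $s(Y)=1$ and $2\leq|Y|\leq|E|-2$. The inner reductions along $Y$ have $|Y|+1<|E|$ elements, and the outer reductions have $|\Yc|+1<|E|$ elements. They are proper minors of $M$, so their fibres are connected. By Theorem~\ref{thm:main}, $\fib_k(M,x)$ is connected, which is a contradiction. Therefore $s(Y)\geq2$ for all such $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We proceed by induction on the rank $r$. For $r\leq g+1$ the statement is our hypothesis, so assume that $r\geq g+2$.

Delete the elements with $x_e=0$. This does not lower the rank of any $Y_i$, since its slack would otherwise become at most $1-k<0$. We may thus assume that all the coordinates of $x$ are positive. In particular, $M$ has no loops.

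Suppose first that $s(X)=0$ for some $X$ with $\emptyset\neq X\neq E$. Then $0<r_M(X)<r$. By submodularity,
\[s(Y_i\cap X)+s(Y_i\cup X)\leq s(Y_i)\leq1,\]
and both terms on the left are non-negative. The first term is the slack of $Y_i\cap X$ in $M|X$. The second is the slack of $Y_i\setminus X$ in $M/X$. By submodularity of $r_M$, the rank increments along these two chains are at most $g$. The induction hypothesis therefore applies to $M|X$ and to $M/X$, and we conclude by Lemma~\ref{lem:tight}.

Otherwise $x$ is irreducible. Let $Y=Y_i$ be the first member of the chain of rank at least two, and let $\rho$ be its rank. Then $2\leq\rho\leq g+1\leq r-1$, and so $s(Y)=1$.

An inner reduction along $Y$ has rank $\rho<r$. The chain $Y_0\subseteq\dots\subseteq Y_i\subseteq Y+y$ satisfies the hypotheses of the theorem in this minor.

An outer reduction along $Y$ has rank $r-\rho+1<r$. For $j\geq i$, the set $Z_j=(Y_j\setminus Y)+z$ has rank $r_M(Y_j)-\rho+1$ in this minor, and its slack there is
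\[k\bigl(r_M(Y_j)-\rho+1\bigr)-\bigl(x(Y_j)-(k\rho-1)+(k-1)\bigr)=s(Y_j).\]
So the chain $\emptyset\subseteq Z_i\subseteq\dots\subseteq Z_m$ satisfies the hypotheses as well.

By induction, the non-empty fibres of all the reductions are connected. These are the only fibres used in the proof of Theorem~\ref{thm:main}, which then shows that $\fib_k(M,x)$ is connected.
\end{proof}

\end{document}
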